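\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\title{\bf Asymptotic stability of planar stationary solutions of arbitrary strength to the multi-dimensional radiative Euler equations in half space}
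\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an inviscid radiating gas that leaves a two- or three-dimensional half space through a colder boundary, with supersonic or sonic velocity at infinity. For adiabatic exponents $\gamma\ge16/15$ we prove that the monotone planar stationary solution of the full radiative Euler equations is asymptotically stable, however large its strength. No spectral hypothesis is made, and the small initial perturbation may carry vorticity. In dimension $d$ we obtain the rate $t^{-\alpha/2-(d-1)/4}$ in the non-degenerate case and $t^{-(d-1)/4}$ in the degenerate case. The $k$-th derivatives of the perturbation are measured with the weight $(1+x)^{k/2}$. For $d=2$ this weight is optimal: stability fails when the exponent $k/2$ is replaced by $sk/2$ with $0\le s<1$, and in particular it fails in $H^3$. The proof rests on an exact sum-of-squares identity tied to the Stefan--Boltzmann law.
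\end{abstract}

\tableofcontents

\section{Introduction}
We study the outflow problem for the radiative Euler equations in $\Omega=\R_+\times\R^{d-1}$, $d=2,3$:
\begin{equation}\label{RE}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=0,\\
\{\rho(c_v\theta+\frac12|u|^2)\}_t+\dv\{\rho u(c_v\theta+\frac12|u|^2)+pu+q\}=0,\\
-\nabla\dv q+q+b\nabla\theta^4=0.
\end{cases}
\end{equation}
The density $\rho$, velocity $u$, temperature $\theta$ and radiative heat flux $q$ depend on $(x,y)\in\R_+\times\R^{d-1}$ and $t\ge0$. The gas is ideal and polytropic: $p=\rho\theta$ and $c_v=1/(\gamma-1)$. The gas constant and the absorption length are scaled to one, and $b>0$ is arbitrary. For the physical background see \cite{VK}. In terms of the mean intensity $G=b\theta^4-\dv q$, the last equation reads
\[
q=-\nabla G,\qquad -\Delta G+G=b\theta^4 .
\]
We impose the initial condition
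\begin{equation}\label{IC}
(\rho,u,\theta)|_{t=0}=(\rho_0,u_0,\theta_0)\to(\rho_+,-v_+e_1,\theta_+)\quad\text{as }x\to\infty,
\end{equation}
with $\rho_+,v_+,\theta_+>0$, and the boundary condition
\begin{equation}\label{BC}
G-\ell G_x=b\theta_w^4\quad\text{on }\Gamma=\{x=0\},
\end{equation}
with a constant $\ell\ge0$. For $\ell=2/\sqrt3$ this is Marshak's condition for a black boundary at temperature $\theta_w$. Our standing assumption is
\begin{equation}\label{H}
M_+:=\frac{v_+}{\sqrt{\gamma\theta_+}}\ge1,\qquad 0\le\theta_w<\theta_+ .
\end{equation}
The gas then cools and accelerates on its way to $\Gamma$. For the flows considered here all characteristics of the Euler part leave $\Omega$, so nothing is prescribed for $(\rho,u,\theta)$ on $\Gamma$.

Much of the theory of \eqref{RE} was first developed for Hamer's scalar model \cite{Hamer}, which in two dimensions is
\begin{equation}\label{Ham}
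u_t+f(u)_x+g(u)_y+\dv q=0,\qquad-\nabla\dv q+q+\nabla u=0 .
\end{equation}
For viscous conservation laws on the half line, Liu, Matsumura and Nishihara \cite{LMN} found that the asymptotic state is a stationary solution when $f'(u_-)<f'(u_+)\le0$. Kawashima, Nishibata and Nishikawa \cite{KNN} treated the half plane. Ji, Zhang and Zhu \cite{JZZ} carried the one-dimensional theory over to Hamer's model. Zhang and Zhu \cite{ZZ} then proved that \emph{weak} planar stationary solutions of \eqref{Ham}, with $u$ prescribed on $\Gamma$, are stable under small $H^3$ perturbations. Their rates are $t^{-\alpha/2-1/4}$ if $f'(u_+)<0$ and $t^{-1/4}$ if $f'(u_+)=0$. They treated planar rarefaction waves in \cite{ZZ2}. The paper \cite{ZZ} is our starting point. Condition \eqref{H} is the counterpart of $f'(u_-)<f'(u_+)\le0$, with the fastest characteristic speed $u_1+\sqrt{\gamma\theta}$ in the role of $f'(u)$.

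For the system \eqref{RE} itself, the one-dimensional Cauchy problem is well understood near constant states \cite{KNiN}, weak shock profiles \cite{LCG,NPZ} and weak composite waves \cite{CE}. Fan, Ruan and Xiang studied rarefaction and shock waves on the half line; see \cite{FRX1,FRX2} and the references there. In several dimensions radiation does not damp the vorticity, and the Shizuta--Kawashima condition \cite{SK} fails. Global smooth solutions have been constructed under radial symmetry \cite{ZhaoZhu}, and for a related system with added damping \cite{BDN}.

For the compressible Navier--Stokes equations, weak outflow layers are stable \cite{KNZ,KK,KNNZ}. For strong non-characteristic layers in several dimensions, Nguyen and Zumbrun \cite{NZ} reduced stability to an Evans function condition. Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ} verified that condition for weak layers and singled out the large-amplitude case as an open problem. Among inviscid problems, the closest to ours is the stability of weak plasma sheaths, proved by Nishibata, Ohnawa and Suzuki \cite{NOS} by combining supersonic outflow with spatial weights. Guo and Wang \cite{GW} use a similar mechanism for flows through bounded domains. We know of no earlier stability theorem for stationary boundary layers of \eqref{RE}, weak or strong.

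In this paper we pass from the model \eqref{Ham} to the physical system \eqref{RE}, and at the same time remove the smallness of the wave. Theorem \ref{main} states that for $\gamma\ge16/15$ the monotone stationary solution is stable for \emph{all} data satisfying \eqref{H}. For $d=2$ it converges at the rates found in \cite{ZZ} for the model. In one respect the model is misleading: by Theorem \ref{sharp}, stability in $H^3$ is false for \eqref{RE}, and the weight we use is the optimal one in two dimensions.

There are four main difficulties.
\begin{itemize}
\item[(1)] The terms containing the gradient of the stationary solution are not small, and a weight chosen to control them would in general destroy the sign of the non-local radiative term. We take $B=b\theta^4$ as an unknown and normalize the symmetrizer so that the radiative term is a fixed non-negative operator. This leaves no freedom. Nevertheless the remaining quadratic form turns out to be $\bar\theta_x$ times a sum of squares; see \eqref{SOS}. The dissipativity of radiation in symmetric variables is classical \cite{KNiN,NPZ}. The new point is this identity.
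\item[(2)] Vorticity is removed only by being carried out of $\Omega$, which takes a time of order $x$. We therefore need the gradient of the perturbation to be small compared with $1/x$. The weight $(1+x)^{k/2}$ on the $k$-th derivatives gives exactly this when $d\ge2$. It puts no weight on the perturbation itself, so the structure in (1) is preserved.
\item[(3)] In the degenerate case one acoustic mode is at rest at infinity, and weights do not damp it. This mode has a non-zero temperature component, so radiation does. The large commutators inside the layer are absorbed by a bounded weight of the kind introduced by Goodman \cite{Goodman}.
\item[(4)] To prove optimality we must follow a solution for a long time. We place a slow, nearly incompressible vortex far upstream, where it turns over many times before it reaches the boundary.
\end{itemize}

Section \ref{s2} constructs the stationary solution, collects the inequalities we need and states the theorems. Section \ref{s3} proves stability, Section \ref{s4} the convergence rates, and Section \ref{s5} the optimality of the weight.

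\section{Preliminaries and Main Theorems}\label{s2}
\subsection{Preliminaries}
A planar stationary solution $(\bar\rho,-\bar ve_1,\bar\theta,\bar qe_1)(x)$ is a solution of
\begin{equation}\label{stat}
\begin{cases}
(\bar\rho\bar v)_x=0,\qquad(\bar\rho\bar v^2+\bar p)_x=0,\qquad\{\bar\rho\bar v((c_v+1)\bar\theta+\frac12\bar v^2)\}_x=\bar q_x,\\
\bar q=-\bar G_x,\qquad\bar q_x=b\bar\theta^4-\bar G,\\
(\bar G-\ell\bar G_x)(0)=b\theta_w^4,\qquad(\bar\rho,\bar v,\bar\theta,\bar q,\bar G)(+\infty)=(\rho_+,v_+,\theta_+,0,b\theta_+^4).
\end{cases}
\end{equation}
We call $M_+>1$ the non-degenerate case \textbf{[ND]} and $M_+=1$ the degenerate case \textbf{[D]}. We write $\jx=1+x$.

\begin{prop}\label{profile}
Let $\gamma>1$ and assume \eqref{H}. Then \eqref{stat} has exactly one smooth solution with $\bar v_x<0$ and $\bar\theta>0$ on $[0,\infty)$. It satisfies $\bar\theta_x>0$, $\bar v^2>\gamma\bar\theta$ and
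\begin{equation}\label{decay}
\begin{aligned}
|\partial_x^j(\bar\rho-\rho_+,\bar v-v_+,\bar\theta-\theta_+)|&\le C\jx^{-1-j},&&0\le j\le4,\\
|\partial_x^j(\bar\rho,\bar v,\bar\theta)|&\le C\bar\theta_x,&&1\le j\le4 .
\end{aligned}
\end{equation}
In \textbf{[ND]} the decay is exponential, and in \textbf{[D]} we have $\bar v-v_+\sim\jx^{-1}$.
\end{prop}
\begin{proof}
Put $m=\rho_+v_+$ and $V=v_++\theta_+/v_+$. The first line of \eqref{stat} integrates to
\begin{equation}\label{Ray}
\bar\rho=m/\bar v,\qquad\bar\theta=\bar v(V-\bar v),\qquad\bar q=-Y(\bar v),
\end{equation}
where $Y(v)=m\{(c_v+1)(\theta_+-v(V-v))+\frac12(v_+^2-v^2)\}$. Let $\cB(v)=bv^4(V-v)^4$ and $\mu(v)=v/(V-v)$, so that $\mu(\bar v)=\bar v^2/\bar\theta$. Then
\[
Y'=mc_vv(1-\gamma/\mu),\qquad Y''=m(2c_v+1).
\]
Since $\mu(v_+)\ge\gamma$, we have $Y,Y'>0$ for $v>v_+$, $\mu>\gamma$ on $(v_+,V)$, and $\cB'<0$ on $[v_+,V)$. It remains to solve
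\begin{equation}\label{ODE}
Y'(\bar v)\bar v_x=\bar G-\cB(\bar v),\qquad\bar G_x=Y(\bar v).
\end{equation}

For $v>v_+$ the orbits are those of the vector field $(G-\cB(v),Y(v)Y'(v))$. At $(v_+,b\theta_+^4)$ its eigenvalues solve $\lambda^2+\cB'(v_+)\lambda-Y'(v_+)^2=0$. Hence $\lambda_-\le0<\lambda_+$, and $(1,-\lambda_+)$ is an eigenvector for $\lambda_-$. The stable manifold in \textbf{[ND]}, or a center manifold in \textbf{[D]}, is thus a $C^6$ curve $G=\Phi(v)$ with $\Phi'<0$. On it \eqref{ODE} becomes $\bar v_x=Y(\bar v)/\Phi'(\bar v)$. The right side is a negative $C^5$ function times $\bar v-v_+$ in \textbf{[ND]}, and times $(\bar v-v_+)^2$ in \textbf{[D]}. This gives, for large $x$, a solution decreasing to $v_+$ with all the stated bounds.

Continue this solution toward smaller $x$. The inequality $\bar G<\cB(\bar v)$ persists, because $(\cB(\bar v)-\bar G)_x=-Y<0$ at any point of equality. So $\bar v$ increases and $\bar G$ decreases at least linearly. Also $\bar v<V$ as long as $\bar G\ge0$, because $\cB(V)=0$. Hence the solution reaches $\bar G=0$ at a finite point, where $\bar v<V$. From that point on, $\bar G-\ell Y(\bar v)$ increases strictly in $x$ from a non-positive value to $b\theta_+^4$. It equals $b\theta_w^4$ exactly once, and we translate that point to $x=0$.

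Any two solutions with $\bar v_x<0$ give graphs $G=\Phi_i(v)<\cB(v)$ with
\[
(\Phi_1-\Phi_2)'=-\frac{YY'}{(\cB-\Phi_1)(\cB-\Phi_2)}(\Phi_1-\Phi_2).
\]
So $|\Phi_1-\Phi_2|$ is non-increasing in $v$. It tends to zero as $v\downarrow v_+$, hence vanishes. This proves uniqueness.
\end{proof}

\begin{rem}\label{strong}
These layers can be arbitrarily strong. If $\theta_w=0$ and $b\to\infty$, then $\bar\theta(0)\to0$ and the Mach number on $\Gamma$ tends to infinity. Indeed, $R=\cB(\bar v)-\bar G>0$ satisfies $R_x=|\cB'|R/Y'-Y$, so $R\le YY'/|\cB'|$ at its maximum. If $\bar v(0)$ stayed away from $V$, we would get $R=O(1/b)$ and $(\bar G-\ell\bar G_x)(0)\to\infty$, contrary to \eqref{stat}.
\end{rem}

For $\alpha\in\R$ and an integer $k\ge0$, let $X^k_\alpha$ be the space with norm
\[
\|f\|_{k,\alpha}^2=\sum_{i=0}^k\int_\Omega\jx^{\alpha+i}|\nabla^if|^2 .
\]
For $k\ge1$ the dissipation will be measured by
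\[
[f]_{k,\alpha}^2=\|\nabla f\|_{k-1,\alpha}^2+\|f\|_{0,\alpha-2}^2,\qquad\text{so that}\qquad\|f\|_{k,\alpha-2}\le[f]_{k,\alpha}\le\|f\|_{k,\alpha-1}.
\]

\begin{lem}\label{prod}
Let $d=2,3$. Then
\begin{align}
\|\jx^{(\alpha+1)/2}f\|_{L^\infty}&\le C\|f\|_{2,\alpha},\label{Sob}\\
\|fg\|_{k,\alpha_1+\alpha_2+1}&\le C\|f\|_{k_1,\alpha_1}\|g\|_{k_2,\alpha_2}&&\text{if }k\le\min(k_1,k_2,k_1+k_2-2),\label{alg}\\
\|[\nabla^i,g]f\|_{0,\alpha+i+1}&\le C\|g\|_{3,0}\|f\|_{i-1,\alpha}&&\text{if }1\le i\le3.\label{comm}
\end{align}
If $\Psi$ is smooth and $\|\vp\|_{3,0}$ is small, then multiplication by $\Psi(\bar v,\vp)$ is bounded on $X^k_\alpha$ for $k\le3$.
\end{lem}
\begin{proof}
Let $x_0=0$ and $x_{n+1}=x_n+\langle x_n\rangle^{1/2}$. Tile each slab $x_n<x<x_{n+1}$ by cubes $\Box$ of side $\lambda=\langle x_n\rangle^{1/2}\ge1$. On such a cube $\lambda^2\le\jx\le2\lambda^2$. If $f_\Box$ denotes $f|_\Box$ rescaled to the unit cube, then
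\[
\|f\|_{k,\alpha}^2\sim\sum_\Box\lambda^{2\alpha+d}\|f_\Box\|_{H^k}^2 .
\]
Since $d\le3$, on the unit cube we have $H^2\subset L^\infty$ and $H^{k_1}\cdot H^{k_2}\subset H^k$. Since $d\ge2$, we have $\lambda^2\le\lambda^d$. This gives \eqref{Sob} and \eqref{alg}.

The commutator is a sum of terms $\nabla^{l+1}g\,\nabla^{i-1-l}f$ with $0\le l\le i-1$. The two factors lie in $X^{2-l}_{l+1}$ and $X^l_{\alpha+i-1-l}$, so \eqref{alg} with $k=0$ gives \eqref{comm}. Finally, $\Psi(\bar v,\vp)_\Box$ is bounded in $H^3$ uniformly in $\Box$, by \eqref{decay}.
\end{proof}

Let $g=Kf\in H^2$ be the solution of
\begin{equation}\label{K}
-\Delta g+g=f\ \text{ in }\Omega,\qquad g=\ell g_x\ \text{ on }\Gamma,
\end{equation}
and put $Qf=f-Kf=-\Delta Kf$. Both operators commute with $\nabla_y$.

\begin{lem}\label{ell}
For $s\in\R$, $i\ge0$ and $f\in H^i$,
\begin{align}
\|\jx^sKf\|_{H^{i+2}}&\le C\|\jx^sf\|_{H^i},\label{e1}\\
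\|\jx^s\nabla^iKf\|_{H^2}&\le C\big(\|\jx^s\nabla^if\|_{L^2}+\|\jx^{-1}f\|_{H^i}\big).\label{e2}
\end{align}
For $\alpha\ge0$, the operator $Q$ is bounded on $X^k_\alpha$, and $\|Qf\|_{k-1,\alpha}\le C[f]_{k,\alpha}$.
\end{lem}
\begin{proof}
For $s=0$, \eqref{e1} is the usual regularity estimate for the coercive problem \eqref{K}. Conjugating \eqref{K} by $(L+x)^s$ changes only lower order coefficients, by $O(1/L)$. Taking $L$ large gives \eqref{e1} for every $s$.

Let $\chi(x)$ be smooth and non-decreasing, with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. Then
\[
\chi\nabla^ig=K(\chi\nabla^if-2\chi'\nabla^ig_x-\chi''\nabla^ig).
\]
Apply \eqref{e1} with $i=0$ to this identity, and bound $\|g\|_{H^{i+2}(x<2)}$ by \eqref{e1} with $s=-1$. This gives \eqref{e2}. The last two assertions follow from \eqref{e2} with $s=(\alpha+i)/2$ and $s=(\alpha+i-1)/2$, using $|\nabla^{i-1}Qf|\le C|\nabla^{i+1}g|$ for the second.
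\end{proof}

We also use the following standard inequalities on $\Omega$. The first is Hardy's. The last follows from Agmon's inequality in $y$ and the trace inequality in $x$.
\begin{align}
\|\jx^{-1}f\|_{L^2}&\le C(\|f\|_{L^2(\Gamma)}+\|f_x\|_{L^2}),\label{Hardy}\\
\|f\|_{L^4}^2&\le C\|f\|_{H^1}\|\nabla f\|_{L^2},\label{Lady}\\
\|f\|_{L^\infty}^2&\le C\|f\|_{H^1}\|\nabla_y^{d-1}f\|_{H^1}.\label{Agmon}
\end{align}

\subsection{Main Theorems}
We use the unknowns
\[
U=(\ln\rho,u,B),\qquad B=b\theta^4,
\]
and write $\bar U$ and $U_0$ for the stationary solution of Proposition \ref{profile} and the initial data.

\begin{thm}\label{main}
Let $d\in\{2,3\}$, $\gamma\ge16/15$, $b>0$, $\ell\ge0$, and assume \eqref{H}. There are $\ve_0,C>0$ with the following property. If $\|U_0-\bar U\|_{3,0}\le\ve_0$, then \eqref{RE}--\eqref{BC} has a unique global solution with
\[
U-\bar U\in C([0,\infty);H^3)\cap C^1([0,\infty);H^2),\qquad G-\bar G\in C([0,\infty);H^5).
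\]
It satisfies
\begin{gather}
\sup_{t\ge0}\|U(t)-\bar U\|_{3,0}^2+\int_0^\infty[U(t)-\bar U]_{3,0}^2\dd t\le C\|U_0-\bar U\|_{3,0}^2,\label{T1}\\
\|(U-\bar U,\,q-\bar qe_1)(t)\|_{W^{1,\infty}}\to0\quad\text{as }t\to\infty.\label{T2}
\end{gather}
Moreover, in both \textbf{[ND]} and \textbf{[D]}, the estimate
\begin{equation}\label{T3}
\|U(t)-\bar U\|_{L^\infty}+\|q(t)-\bar qe_1\|_{W^{1,\infty}}\le C\|U_0-\bar U\|_{3,\alpha}(1+t)^{-\frac\alpha2-\frac{d-1}4}
\end{equation}
holds with $\alpha=0$. In \textbf{[ND]} it holds for any $\alpha>0$ such that $U_0-\bar U\in X^3_\alpha$, with $\ve_0$ and $C$ depending also on $\alpha$.
\end{thm}

For the second theorem put
\[
N_s(f)^2=\sum_{i=0}^3\int_\Omega\jx^{si}|\nabla^if|^2 .
\]
Thus $N_0$ is the $H^3$ norm and $N_1=\|\cdot\|_{3,0}$.

\begin{thm}\label{sharp}
Let $d=2$ and let the other parameters be as in Theorem \ref{main}. There is $\ve_*>0$ with the following property. For every $s\in[0,1)$ and $\delta_0>0$ there are data with $U_0-\bar U\in C_c^\infty(\Omega)$ and $N_s(U_0-\bar U)\le\delta_0$ such that $N_s(U(t)-\bar U)>\ve_*$ at some time $t$ in the interval of existence of the $H^3$ solution.
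\end{thm}

\begin{rem}
The constant $\ve_0$ depends on the stationary solution, whose strength is unrestricted. The condition $\gamma\ge16/15$ admits every ideal gas with at most $30$ degrees of freedom. It is used only in Lemma \ref{key}, and we do not know whether it is necessary. We do not treat heated layers ($\theta_w>\theta_+$) or subsonic outflow.
\end{rem}

\noindent\textbf{Notations.} The letters $c,C$ stand for positive constants which may depend on the stationary solution and on $\alpha$, but not on time. We write $f\sim g$ if $cg\le f\le Cg$. Unmarked integrals and function spaces are over $\Omega$. We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$, and $\partial_1=\partial_x$. The tensor of all derivatives of order $i$ is $\nabla^if$. The last basis vector of $\R^{d+2}$ is $\be$, and $\psi^B=\psi\cdot\be$. The letter $\Psi$ denotes any smooth tensor-valued function of $\bar v$ and the perturbation $\vp$. Differential inequalities are understood as integrated between any two times.

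\section{Asymptotic stability of planar stationary solution}\label{s3}
\subsection{\emph{A priori} estimates}
With $D_t=\partial_t+u\cdot\nabla$, the first three equations of \eqref{RE} are equivalent to
\begin{equation}\label{sym}
\begin{cases}
4pB\,(D_t\ln\rho+\dv u)=0,\\
4\rho B\,D_tu+4pB\,\nabla\ln\rho+p\nabla B=0,\\
\dfrac{c_vp}{4B}\,D_tB+p\dv u+B-G=0 .
\end{cases}
\end{equation}
This is the symmetric system $S(U)U_t+\sum_jA_j(U)\partial_jU+(B-G)\be=0$, where
\[
S=\operatorname{diag}\Big(4pB,\ 4\rho B\,I_d,\ \frac{c_vp}{4B}\Big),\qquad
A_j=u_jS+\begin{pmatrix}0&4pBe_j^T&0\\4pBe_j&0&pe_j\\0&pe_j^T&0\end{pmatrix}.
\]
Let $\vp=U-\bar U$ and $\vp_0=U_0-\bar U$. Then $G-\bar G=K\vp^B$, and the problem becomes
\begin{equation}\label{pert}
\cL\vp=F_0,\qquad\vp|_{t=0}=\vp_0,
\end{equation}
where
\begin{align*}
\cL\psi&=S(U)\psi_t+\sum_jA_j(U)\partial_j\psi+P\psi+\be\,Q\psi^B,\qquad P\psi=(dA_1(\bar U)\psi)\bar U_x,\\
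F_0&=-\{A_1(U)-A_1(\bar U)-dA_1(\bar U)\vp\}\bar U_x .
\end{align*}
We look for solutions in $X(0,T)=C([0,T];H^3)\cap C^1([0,T];H^2)$. Global existence will follow from the next two propositions.

\begin{prop}[Local existence]\label{local}
There are $\ve_1,T_0>0$ such that \eqref{pert} has a unique solution in $X(0,T_0)$ whenever $\|\vp_0\|_{H^3}\le\ve_1$. If $\|\vp_0\|_{3,0}\le\ve_1$, then $\|\vp(t)\|_{3,\alpha}\le C_\alpha\|\vp_0\|_{3,\alpha}$ on $[0,T_0]$ for every $\alpha\ge0$.
\end{prop}

\begin{prop}[A priori estimates]\label{apriori}
There are $\ve,C>0$, independent of $T$, such that every solution $\vp\in X(0,T)$ with
\begin{equation}\label{ass}
\sup_{0\le t\le T}\|\vp(t)\|_{3,0}\le\ve
\end{equation}
satisfies
\begin{equation}\label{AP}
\|\vp(t)\|_{3,0}^2+\int_{t_0}^t[\vp]_{3,0}^2\dd\tau\le C\|\vp(t_0)\|_{3,0}^2,\qquad0\le t_0\le t\le T .
\end{equation}
\end{prop}

We begin with the algebraic lemma that replaces the smallness of the wave.

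\begin{lem}\label{key}
The matrix $-A_1(\bar U(x))$ is positive definite for each $x\ge0$, uniformly in $x$ in \textbf{[ND]}. In both cases there is $c_0>0$ such that, for all $x\ge0$ and $\psi\in\R^{d+2}$,
\begin{gather}
-A_1(\bar U)\psi\cdot\psi+|\psi^B|^2\ge c_0|\psi|^2,\label{k1}\\
\cM(\psi):=P\psi\cdot\psi-\tfrac12\partial_x(A_1(\bar U))\psi\cdot\psi\ge c_0\bar\theta_x|\psi|^2.\label{k2}
\end{gather}
\end{lem}
\begin{proof}
We omit the bars where no confusion can arise. Put $a=-v_x/v>0$, $\mu=v^2/\theta$ and $\nu=\mu-1$. By \eqref{Ray},
\[
\rho_x=a\rho,\qquad(u_1)_x=av,\qquad\theta_x=\nu a\theta,\qquad p_x=\mu ap,\qquad B_x=4\nu aB .
\]
Write $\psi=(r,vz,4B\tau)$ with $z=(z_1,z')\in\R^d$. Then
\begin{equation}\label{flux}
-A_1\psi\cdot\psi=4pBv\{r^2+\mu|z|^2+c_v\tau^2-2rz_1-2z_1\tau\}.
\end{equation}
The expression in braces equals
\[
(r-z_1)^2+c_v(\tau-z_1/c_v)^2+(\mu-\gamma)z_1^2+\mu|z'|^2 .
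\]
It is positive definite if $\mu>\gamma$. If $\mu=\gamma$, it is non-negative, and its only null vector with $\tau=0$ is zero. Since $\bar v$ stays in the compact interval $[v_+,\bar v(0)]$, the first assertion and \eqref{k1} follow.

The five terms in \eqref{flux} come from entries of $A_1$ proportional to $pBv$, $\rho Bv$, $pv/B$, $pB$ and $p$. Their logarithmic derivatives are $a$ times $5\nu$, $4\nu$, $-3\nu$, $5\nu+1$ and $\nu+1$. Hence
\begin{equation}\label{dA}
-\partial_x(A_1)\psi\cdot\psi=4pBva\{5\nu r^2+4\nu\mu|z|^2-3\nu c_v\tau^2-2(5\nu+1)rz_1-2(\nu+1)z_1\tau\}.
\end{equation}
For a general state $U$, the mass, normal momentum and energy components of $A_1(U)\bar U_x$ are
\[
4apB(u_1+\bar v),\qquad4a(\rho Bu_1\bar v+pB+\nu p\bar B),\qquad a(c_v\nu pu_1\bar B/B+p\bar v),
\]
and the other components vanish. Here $a$ and $\nu$ belong to $\bar U$. At $U=\bar U$ and in the direction $\psi$, the relative variations of $\rho,u_1,B,p$ are $r$, $-z_1$, $4\tau$, $r+\tau$. So the three components of $P\psi$ are
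\begin{equation}\label{Ppsi}
4pBva\,z_1,\qquad4pBa\{\mu z_1+(1-3\nu)\tau\},\qquad pva\{(1-c_v\nu)r+(1+3c_v\nu)\tau+c_v\nu z_1\}.
\end{equation}
Put $\eta=1/\nu$ and $\kappa=c_v-\eta$, and note that $pva\nu=m\theta_x$. From \eqref{dA} and \eqref{Ppsi},
\[
\frac{\cM(\psi)}{2mB\theta_x}=5r^2+(3c_v+2\eta)\tau^2+\mu(4+2\eta)z_1^2+4\mu|z'|^2-10rz_1-2\kappa r\tau+2(c_v-4)z_1\tau .
\]
Completing the squares in $r$ and then in $\tau$, and using $\mu=1+1/\eta$, we obtain
\begin{equation}\label{SOS}
\begin{aligned}
\frac{\cM(\psi)}{2mB\theta_x}={}&5\Big(r-z_1-\frac\kappa5\tau\Big)^2+5\eta\Big(\tau+\frac{\eta-4}{5\eta}z_1\Big)^2\\
&+\frac{\mu(9\eta+4)}5z_1^2+4\mu|z'|^2+\frac{\kappa(15-\kappa)}5\tau^2 .
\end{aligned}
\end{equation}
The inequality $\mu\ge\gamma$ means $\kappa\ge0$, and $\gamma\ge16/15$ gives $\kappa<c_v\le15$. So the last term is non-negative. The first four terms form a positive definite form for every $\bar v\in[v_+,\bar v(0)]$. This proves \eqref{k2}.
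\end{proof}

We abbreviate $\cJ\psi=(\nabla\psi,\,Q\psi^B,\,\bar U_x\otimes\psi)$. By \eqref{decay} and Lemma \ref{ell},
\begin{equation}\label{J}
\|\cJ\psi\|_{k-1,\alpha}+\|\bar U_x\otimes\psi\|_{k,\alpha}\le C[\psi]_{k,\alpha},\qquad1\le k\le3,\ \alpha\ge0 .
\end{equation}
Equation \eqref{pert} has the form $\vp_t=\Psi\cJ\vp$, and $F_0=\Psi\vp\,(\bar U_x\otimes\vp)$. Hence, when $\|\vp\|_{L^\infty}$ is small,
\begin{equation}\label{R}
\Big|\partial_tS(U)+\sum_j\partial_jA_j(U)-\partial_xA_1(\bar U)\Big|\le C|\cJ\vp|,\qquad|F_0|\le C|\cJ\vp||\vp| .
\end{equation}
Under \eqref{ass} we have $\|\cJ\vp\|_{2,1}\le C[\vp]_{3,1}\le C\ve$. So Lemma \ref{prod} and \eqref{J} give
\begin{equation}\label{small}
|\vp|+\jx|\cJ\vp|\le C\ve,\qquad\|F_0\|_{3,\alpha+1}\le C\ve[\vp]_{3,\alpha}.
\end{equation}

The next lemmas concern an arbitrary solution of $\cL\psi=F$. Put $g=K\psi^B$ and, for $\alpha\ge0$,
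\begin{align*}
d_0^\alpha&=\|\psi\|_\Gamma^2+\int\jx^\alpha(\bar\theta_x|\psi|^2+|\nabla g|^2)+\alpha\int\jx^{\alpha-1}|\psi|^2,\\
d_i^\alpha&=\int\big(\jx^{\alpha+i-1}|\nabla^i\psi|^2+\jx^{\alpha+i}|\nabla^{i+1}g|^2\big),\qquad i\ge1 .
\end{align*}
For $i\ge1$ we have, using \eqref{Hardy} when $\alpha=0$,
\begin{equation}\label{dsum}
[\psi]_{i,\alpha}^2\le C\int\jx^{\alpha+i-1}|\nabla^i\psi|^2+C\sum_{j<i}d_j^\alpha .
\end{equation}

\begin{lem}\label{L2}
Suppose only that $\|\vp(t)\|_{H^3}$ is small on $[0,T]$. If $\psi\in C([0,T];H^1)\cap C^1([0,T];L^2)$ and $\cL\psi=F$, then
\[
\ddt\int S\psi\cdot\psi+c\,d_0^0\le C\int\big(|\cJ\vp||\psi|^2+|F||\psi|\big).
\]
\end{lem}
\begin{proof}
By \eqref{K},
\[
\int\psi^BQ\psi^B=\int(\Delta g-g)\Delta g=\|\Delta g\|^2+\|\nabla g\|^2+\ell\|g_x\|_\Gamma^2 .
\]
Multiplying $\cL\psi=F$ by $\psi$ and using \eqref{R}, we therefore get
\[
\frac12\ddt\int S\psi\cdot\psi-\frac12\int_\Gamma A_1(U)\psi\cdot\psi+\int\cM(\psi)+\|\nabla g\|^2\le C\int\big(|\cJ\vp||\psi|^2+|F||\psi|\big).
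\]
Now apply Lemma \ref{key}. The matrix $-A_1(U)$ remains positive definite on $\Gamma$ because $\vp$ is small.
\end{proof}

\begin{lem}\label{high}
Let $1\le i\le3$ and $\alpha\ge0$. There is a weight $w\sim\jx^{\alpha+i}$ such that the following holds under \eqref{ass} with $\ve$ small. If $\psi\in C([0,T];H^i)\cap C^1([0,T];H^{i-1})\cap L^\infty(0,T;X^i_\alpha)$ and $\cL\psi=F\in L^2(0,T;X^i_{\alpha+1})$, then
\[
\ddt\int wS\nabla^i\psi\cdot\nabla^i\psi+c\,d_i^\alpha\le C\sum_{j<i}d_j^\alpha+C\|F\|_{i,\alpha+1}^2 .
\]
\end{lem}
\begin{proof}
\textbf{Step 1.} Put $\xi=\nabla^i\psi$ and $\fg=\nabla^ig$, so that $\xi^B=\fg-\Delta\fg$. Applying $S\nabla^iS^{-1}$ to the equation gives
\begin{equation}\label{xi}
S\xi_t+\sum_jA_j\partial_j\xi-\be\Delta\fg=H,
\end{equation}
where
\[
H=S\Big\{\nabla^i(S^{-1}F)-\nabla^i(S^{-1}P\psi)-\sum_j[\nabla^i,S^{-1}A_j]\partial_j\psi-[\nabla^i,S^{-1}]\be\,Q\psi^B\Big\}.
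\]
Let $H'$ be obtained from $H$ by dropping $F$ and evaluating the coefficients inside the braces at $\bar U$. By \eqref{decay} and $Q\psi^B=-\Delta g$,
\begin{equation}\label{H1}
|H'|\le C\sum_{j=1}^i\jx^{j-i-2}(|\nabla^j\psi|+|\nabla^{j+1}g|)+C\jx^{-\frac{i+2}2}\bar\theta_x^{1/2}|\psi| .
\end{equation}
For the last term we took the geometric mean of the two bounds in \eqref{decay}. The values of a coefficient at $U$ and at $\bar U$ differ by $\Psi\vp$, which is $O(\ve)$ in $X^3_0$. So Lemma \ref{prod} and \eqref{J} give
\begin{equation}\label{H2}
\|H-H'\|_{0,\alpha+i+1}\le C\ve[\psi]_{i,\alpha}+C\|F\|_{i,\alpha+1}.
\end{equation}

\textbf{Step 2.} Let $w=\jx^{\alpha+i}e^{-\Lambda/\jx}$, with $\Lambda\ge1$ to be chosen. Then
\[
(\jx^{-1}+\Lambda\jx^{-2})w\le w'\le C_\Lambda\jx^{-1}w .
\]
Constants that depend on $\Lambda$ carry it as a subscript. Multiply \eqref{xi} by $w\xi$ and discard the hyperbolic boundary term, which is non-negative. We have
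\[
-\int w\,\xi^B\cdot\Delta\fg=\int w(|\Delta\fg|^2+|\nabla\fg|^2)+\int w'\fg\cdot\fg_x+\int_\Gamma w\,\fg\cdot\fg_x .
\]
With $I=\int w\jx^{-1}|\xi|^2$, the bounds \eqref{decay}, \eqref{R} and \eqref{small} yield
\begin{equation}\label{en}
\begin{aligned}
&\frac12\ddt\int wS\xi\cdot\xi-\frac12\int w'A_1(\bar U)\xi\cdot\xi+\int w(|\Delta\fg|^2+|\nabla\fg|^2)\\
&\qquad\le C\int w\jx^{-2}|\xi|^2+C_\Lambda\ve I+\int w|H||\xi|+\int w'|\fg||\nabla\fg|+\|\fg\|_\Gamma\|\nabla\fg\|_\Gamma .
\end{aligned}
\end{equation}
To justify this when $\xi$ is only in $L^2$, first multiply $w$ by $\chi(nx)(1-\chi(x/n))$, with $\chi$ as in Lemma \ref{ell}, and use Friedrichs' mollifier lemma. The derivative of $\chi(nx)$ contributes a term of the good sign, since $A_1(U)<0$ near $\Gamma$. The contribution of the derivative of $\chi(x/n)$ tends to zero as $n\to\infty$.

\textbf{Step 3.} Let $\Sigma=\sum_{j<i}d_j^\alpha+\|F\|_{i,\alpha+1}^2$ and $\delta>0$. By \eqref{dsum}, $[\psi]_{i,\alpha}^2\le C_\Lambda I+C\Sigma$. We use \eqref{H2} and \eqref{H1}, treating the term $j=i$ of \eqref{H1} separately, to get
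\[
\int w|H||\xi|\le\frac14\int w|\nabla\fg|^2+C\int w\jx^{-2}|\xi|^2+(\delta+C_\Lambda\ve)I+C_{\delta,\Lambda}\Sigma .
\]
Since $\int\jx^{\alpha+i-1}|\fg|^2\le d_{i-1}^\alpha$, we also have
\[
\int w'|\fg||\nabla\fg|\le\frac14\int w|\nabla\fg|^2+C_\Lambda\Sigma,\qquad
\frac12\int w\jx^{-1}|\xi^B|^2\le\int w|\Delta\fg|^2+\Sigma .
\]
By the trace inequality and \eqref{e2},
\[
\|\fg\|_\Gamma\|\nabla\fg\|_\Gamma\le C\|\fg\|^{1/2}\|\fg\|_{H^2}^{3/2}\le C\Sigma^{1/4}[\psi]_{i,\alpha}^{3/2}\le\delta I+C_{\delta,\Lambda}\Sigma .
\]
Inserting these bounds into \eqref{en} gives
\[
\ddt\int wS\xi\cdot\xi+\int w\,\mathcal N(\xi)+\int w|\nabla\fg|^2\le(4\delta+C_\Lambda\ve)I+C_{\delta,\Lambda}\Sigma,
\]
where, with a constant $C_0$ independent of $\Lambda$ and $\delta$,
\[
\mathcal N(\xi)=\jx^{-1}\{-A_1(\bar U)\xi\cdot\xi+|\xi^B|^2\}+\jx^{-2}\{-\Lambda A_1(\bar U)\xi\cdot\xi-C_0|\xi|^2\}.
\]
Where $\jx\ge2C_0/c_0$, \eqref{k1} gives $\mathcal N(\xi)\ge\frac12c_0\jx^{-1}|\xi|^2$. On the remaining bounded interval $-A_1(\bar U)$ is uniformly positive definite, so the same bound holds there for large $\Lambda$. We fix such a $\Lambda$, then take $\delta$ and $\ve$ small.
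\end{proof}

By \eqref{J} and \eqref{Lady}, for any $\delta>0$,
\begin{equation}\label{cubic}
\int|\cJ\vp||\psi|^2\le C[\vp]_{1,0}\|\psi\|_{H^1}\|\nabla\psi\|\le\delta[\psi]_{1,0}^2+C_\delta[\vp]_{3,0}^2\|\psi\|_{1,0}^2 .
\end{equation}
Add to Lemma \ref{L2} the inequalities of Lemma \ref{high} with $\alpha=0$ and $i=1,\dots,k$, multiplied by successively smaller constants. With \eqref{dsum} and \eqref{cubic} this proves the following.

\begin{lem}\label{lin}
Let $1\le k\le3$, and let $\psi$ and $F$ be as in Lemma \ref{high} with $i=k$ and $\alpha=0$. There is a functional $\cE_k(\psi)\sim\|\psi\|_{k,0}^2$ such that
\[
\ddt\cE_k(\psi)+c[\psi]_{k,0}^2\le C[\vp]_{3,0}^2\|\psi\|_{k,0}^2+C\|F\|_{k,1}^2+C\int|F||\psi| .
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $k=3$, $\psi=\vp$ and $F=F_0$ in Lemma \ref{lin}. By \eqref{R}, \eqref{small} and the first inequality in \eqref{cubic}, the right side is at most $C\ve[\vp]_{3,0}^2$. For small $\ve$ we absorb it and integrate.
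\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We use Kato's theorem \cite[Theorem II]{Kato}. For a quasilinear symmetric hyperbolic system on $\R^d$, $d\le3$, it gives a solution in $C([0,T_0];H^3)\cap C^1([0,T_0];H^2)$ that stays in a prescribed ball of $H^3$, with $T_0$ uniform for small data. The lower order term may be any map that is bounded from this ball to $H^3$ and Lipschitz on it for the $L^2$ norm.

Extend $\bar U$ smoothly to $x<0$, constant for $x\le-1$ and with $\bar B>0$. Let $\mathrm{Ext}$ be an extension operator from $\Omega$ to $\R^d$ that is bounded on $H^k$ for $0\le k\le3$. By \eqref{e1}, Kato's theorem applies to
\[
S(U)\vp_t+\sum_jA_j(U)\partial_j\vp=\mathrm{Ext}\,(F_0-P\vp-\be\,Q\vp^B),
\]
where the right side is computed from $\vp|_\Omega$. The restriction of the solution to $\Omega$ solves \eqref{pert}. Uniqueness follows from the $L^2$ estimate for a difference of solutions, in which the boundary term has the good sign.

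For the weighted bound, replace $\jx$ by the bounded weight $\jx_N=\jx/(1+x/N)$, $N\ge1$. Denote the resulting norms by $\|\cdot\|_{k,\alpha,N}$. We have $1\le\jx_N\le\jx$ and $|\partial_x^j\jx_N|\le C_j\jx_N\jx^{-j}$. Hence the proofs of Lemma \ref{prod} and of the boundedness of $Q$ apply to these norms, uniformly in $N$.

Write \eqref{pert} as $\vp_t+\sum_jS^{-1}A_j\partial_j\vp=\Psi\vp+\Psi Q\vp^B$. Apply $S\nabla^i$, multiply by $\jx_N^{\alpha+i}\nabla^i\vp$, and discard the boundary term as in Step 2 above. By \eqref{decay} and \eqref{comm}, as long as $\|\vp\|_{3,0,N}$ is small,
\[
\ddt\sum_{i=0}^3\int\jx_N^{\alpha+i}S\nabla^i\vp\cdot\nabla^i\vp\le C_\alpha\|\vp\|_{3,\alpha,N}^2 .
\]
These norms are continuous in $t$. The case $\alpha=0$ shows that the smallness persists on $[0,T_0]$ if $\ve_1$ is small. Now apply Gronwall's inequality for general $\alpha$ and let $N\to\infty$.
\end{proof}

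\subsection{Large-time Behavior}
Suppose that the solution exists on $[0,nT_0]$ and satisfies \eqref{ass} there. By Proposition \ref{apriori}, $\|\vp(nT_0)\|_{3,0}\le C\ve_0$ with $C$ independent of $n$. If $\ve_0$ is small, Proposition \ref{local} extends the solution to $[0,(n+1)T_0]$ and preserves \eqref{ass}. So the solution is global and satisfies \eqref{T1}. If $\vp_0\in X^3_\alpha$, it is bounded in $X^3_\alpha$ on bounded time intervals.

Since $\|\vp_t\|_{2,0}\le C[\vp]_{3,0}$, both $\|\nabla\vp(t)\|^2$ and its time derivative are integrable on $(0,\infty)$. Hence $\|\nabla\vp(t)\|\to0$, and $\|\vp(t)\|_{L^4}\to0$ by \eqref{Lady}. Interpolation with the $H^3$ bound gives $\|\vp(t)\|_{W^{1,\infty}}\to0$.

By the trace inequality and \eqref{Hardy}, $[\vp(t)]_{1,0}\to0$. So $q-\bar qe_1=-\nabla K\vp^B$ tends to zero in $H^2$, by \eqref{e2}. It is also bounded in $H^4$. This proves \eqref{T2}.

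\section{Convergence Rate for the Planar Stationary Solution}\label{s4}
\begin{prop}\label{rate}
Let $\alpha=0$, or let $\alpha>0$ in \textbf{[ND]}. If $\vp_0\in X^3_\alpha$ and $\|\vp_0\|_{3,0}$ is small, then
\[
\|\nabla_y^n\vp(t)\|_{3-n,0}^2\le C\|\vp_0\|_{3,\alpha}^2(1+t)^{-\alpha-n},\qquad0\le n\le d-1 .
\]
\end{prop}
The operator $K$ commutes with $\nabla_y$ and maps $H^1$ to $H^3$. So \eqref{T3} follows by applying \eqref{Agmon} to $\vp$, $\nabla K\vp^B$ and $\nabla^2K\vp^B$. To finish the proof of Theorem \ref{main}, it remains to prove Proposition \ref{rate}. The conversion of spatial into temporal decay goes back to Kawashima and Matsumura \cite{KM} and Nishikawa \cite{Ni}. The use of tangential derivatives follows \cite{KNN,ZZ}.

\subsection{Space Weighted Energy Estimates}
\begin{lem}\label{wt}
In \textbf{[ND]}, let $\alpha>0$ and $\vp_0\in X^3_\alpha$, with $\|\vp_0\|_{3,0}$ small. Then
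\begin{gather}
\|\vp(t)\|_{3,\alpha}^2+\int_{t_0}^t\|\vp\|_{3,\alpha-1}^2\dd\tau\le C\|\vp(t_0)\|_{3,\alpha}^2,\qquad0\le t_0\le t,\label{W1}\\
\|\vp(t)\|_{3,0}^2\le C\|\vp_0\|_{3,\alpha}^2(1+t)^{-\alpha}.\label{W2}
\end{gather}
\end{lem}
\begin{proof}
Multiply \eqref{pert} by $\jx^\alpha\vp$ and argue as in Lemma \ref{L2}. The weight produces two new terms on the left:
\[
-\frac\alpha2\int\jx^{\alpha-1}A_1(U)\vp\cdot\vp\qquad\text{and}\qquad\alpha\int\jx^{\alpha-1}gg_x .
\]
In \textbf{[ND]} the first is at least $c\|\vp\|_{0,\alpha-1}^2$. It absorbs the nonlinear terms, since $\int\jx^\alpha|\cJ\vp||\vp|^2\le C\ve\|\vp\|_{0,\alpha-1}^2$ by \eqref{small}. The second is bounded in modulus by $\frac12\int\jx^\alpha g_x^2+C\|g\|_{0,\alpha-2}^2$. By \eqref{e1}, for any $\delta>0$,
\[
\|g\|_{0,\alpha-2}^2\le C\|\vp\|_{0,\alpha-2}^2\le\delta\|\vp\|_{0,\alpha-1}^2+C_\delta\|\vp\|_{0,-2}^2 .
\]
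Therefore
\[
\ddt\int\jx^\alpha S\vp\cdot\vp+c\,d_0^\alpha\le C[\vp]_{3,0}^2 .
\]
Add successively smaller multiples of the inequalities of Lemma \ref{high} for $i=1,2,3$. We have $\sum_{i\le3}d_i^\alpha\ge c\|\vp\|_{3,\alpha-1}^2$, and this absorbs $\|F_0\|_{3,\alpha+1}^2$ by \eqref{small}. Integrating and using \eqref{AP} gives \eqref{W1}.

Put $I_\beta(t)=\|\vp(t)\|_{3,\beta}^2$ and let $t\ge1$. We use \eqref{AP}, and \eqref{W1} for the finitely many positive exponents $\beta=\alpha,\alpha-1,\dots$. If $\beta\ge1$, then
\[
I_{\beta-1}(2t)\le\frac Ct\int_t^{2t}I_{\beta-1}\dd\tau\le\frac CtI_\beta(t).
\]
If $0<\beta<1$, then $1\le t^{-\beta}\jx^\beta+t^{1-\beta}\jx^{\beta-1}$, and so
\[
I_0(2t)\le\frac Ct\int_t^{2t}\big(t^{-\beta}I_\beta+t^{1-\beta}I_{\beta-1}\big)\dd\tau\le Ct^{-\beta}I_\beta(t).
\]
Chaining these inequalities gives \eqref{W2} for large $t$. For bounded $t$ it follows from \eqref{AP}.
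\end{proof}

\subsection{Time Weighted Energy Estimates}
\begin{lem}\label{tang}
In both \textbf{[ND]} and \textbf{[D]}, for $1\le n\le d-1$ and $0\le t_0\le t$,
\[
(1+t-t_0)^n\|\nabla_y^n\vp(t)\|_{3-n,0}^2\le C\|\vp(t_0)\|_{3,0}^2 .
\]
\end{lem}
\begin{proof}
We may take $t_0=0$. Put $\vp^{(n)}=\nabla_y^n\vp$, $E_n=\|\vp^{(n)}\|_{3-n,0}^2$ and $D_n=[\vp^{(n)}]_{3-n,0}^2$. Then
\begin{equation}\label{ED}
E_{n+1}\le D_n,\qquad\int_0^\infty D_0\dd t\le CE_0(0)\le C .
\end{equation}
Apply $S\nabla_y^nS^{-1}$ to \eqref{pert}. Since $\nabla_y$ commutes with $\cJ$ and $P$, and $\nabla_yU=\vp^{(1)}$, we get $\cL\vp^{(n)}=F_n$ with
\[
F_1=\Psi\vp^{(1)}\cJ\vp,\qquad F_2=\Psi\vp^{(2)}\cJ\vp+\Psi\vp^{(1)}\cJ\vp^{(1)}+\Psi\vp^{(1)}\vp^{(1)}\cJ\vp .
\]

\textbf{Step 1.} Let $n=1$. By \eqref{alg} and \eqref{J}, $\|F_1\|_{2,1}^2\le CE_1D_0$. The integral $\int|F_1||\vp^{(1)}|$ is controlled by \eqref{cubic}. So Lemma \ref{lin} gives
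\[
\ddt\cE_2(\vp^{(1)})+cD_1\le CD_0E_1 .
\]
Multiply by $1+t$. The extra term is at most $CE_1\le CD_0$. By \eqref{ED} and Gronwall's inequality,
\begin{equation}\label{n1}
(1+t)E_1(t)+\int_0^t(1+\tau)D_1\dd\tau\le CE_0(0).
\end{equation}

\textbf{Step 2.} Let $n=2$ and $d=3$. By \eqref{alg}, \eqref{J} and the inequality $\|fh\|_{L^{6/5}}\le C\|f\|_{H^1}\|h\|$,
\[
\|F_2\|_{1,1}^2+\|F_2\|_{L^{6/5}}^2\le C(E_2D_0+E_1D_1+E_1^2D_0).
\]
By Sobolev's inequality, $\int|F_2||\vp^{(2)}|\le C\|F_2\|_{L^{6/5}}D_2^{1/2}$. So Lemma \ref{lin} gives
\[
\ddt\cE_1(\vp^{(2)})\le C(E_2D_0+E_1D_1+E_1^2D_0).
\]
Let $Z=(1+t)^2\cE_1(\vp^{(2)})$. Using $E_2\le D_1$ and $(1+t)E_1\le C$, we find
\[
Z'\le CD_0Z+C(1+t)D_1+CD_0 .
\]
Now \eqref{ED}, \eqref{n1} and Gronwall's inequality give $Z\le CE_0(0)$.
\end{proof}

Proposition \ref{rate} follows from Lemma \ref{tang} with $t_0=t/2$, together with \eqref{AP} if $\alpha=0$ and \eqref{W2} if $\alpha>0$. This completes the proof of Theorem \ref{main}.

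\section{Optimality of the Weight}\label{s5}
In this section $d=2$. We first produce an incompressible flow whose $H^3$ norm grows by a large factor. The mechanism, large Lagrangian deformation, is well known; see Bourgain and Li \cite{BL}.

\begin{lem}\label{Euler}
For every $\delta_0>0$ there are $T>0$ and a solution $(W,\Pi)\in C^1([0,T];H^\infty(\R^2))$ of
\[
W_t+W\cdot\nabla W+\nabla\Pi=0,\qquad\dv W=0,
\]
with $\|W(0)\|_{H^3(\R^2)}\le\delta_0/2$ and $\|\nabla^3W(T)\|_{L^2(\R^2)}\ge1$.
\end{lem}
\begin{proof}
All norms in this proof are over $\R^2$. By the scaling $W\mapsto aW(at,\cdot)$, it suffices to make $\|\nabla^3W(T)\|/\|W(0)\|_{H^3}$ arbitrarily large.

Take the steady flow $W_*=\omega(|X|)X^\perp$, with $\omega\in C_c^\infty(0,\infty)$ and $\omega(r)=r^{-2}$ on $[1,3]$. It is irrotational for $1<|X|<3$. Its flow map $\Phi_t$ rotates the circle of radius $r$ by the angle $t\omega(r)$. Fix $X_0$ with $|X_0|=2$. Then $J_T=D\Phi_T(X_0)^{-1}$ has determinant one, and $|J_T|\to\infty$ as $T\to\infty$.

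Let $Z\in C_c^\infty$ be divergence free with $\zeta=\curl Z\not\equiv0$. Let $W_N$ be the solution with data $W_*+N^{-2}Z(N(X-X_0))$. These data are bounded in $H^3$ and tend to $W_*$ in $L^2$. By the classical two-dimensional theory \cite{MB}, $W_N$ is global and smooth, and it is bounded in $H^3$ on $[0,T]$ uniformly in $N$. The $L^2$ stability estimate and interpolation give $W_N\to W_*$ in $C([0,T];C^1)$. Hence the flow maps $\Phi_T^N$ converge to $\Phi_T$ in $C^1$. Since vorticity is transported,
\[
N\curl W_N\big(T,\Phi_T^N(X_0)+X/N\big)\to\zeta(J_TX)\quad\text{locally uniformly.}
\]
This rescaling preserves the $L^2$ norm of second derivatives. By lower semicontinuity,
\[
\liminf_{N\to\infty}\|\nabla^2\curl W_N(T)\|\ge\|\nabla^2(\zeta\circ J_T)\|\ge|J_T|^2\min_{|e|=1}\|\partial_e^2\zeta\| ,
\]
where $|J_T|$ is the operator norm. The minimum is positive. Take $T$ large, and then $N$ large.
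\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\ve_*\le\min(\ve_1,1/4)$ so small that Lemma \ref{L2} applies when $\|\vp\|_{H^3}\le\ve_*$. Suppose that the assertion fails for some $s\in[0,1)$ and $\delta_0>0$. By Proposition \ref{local}, all data $\vp_0\in C_c^\infty$ with $N_s(\vp_0)\le\delta_0$ then give global solutions with
\begin{equation}\label{contra}
\sup_{t\ge0}N_s(\vp(t))\le\ve_* .
\end{equation}

\textbf{Step 1.} We construct an approximate solution. Take $(W,\Pi)$ and $T$ from Lemma \ref{Euler}. For small $\delta>0$, choose $(W^\delta,\Pi^\delta)$ smooth, supported in a fixed ball, with $\dv W^\delta=0$, and within $\delta$ of $(W,\Pi)$ in $C^1([0,T];H^4(\R^2))$. This pair solves the incompressible Euler equations up to an error $O(\delta)$ in $L^2$.

Fix $\sigma>0$ with $s+2\sigma<1$. For large $L$ put $\lambda=L^{s/2-\sigma}$ and $h=L^{-s/2-2\sigma}$. Then
\[
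h\lambda^{-2}=L^{-3s/2},\qquad h\to0,\qquad hL\to\infty,\qquad t_*:=T\lambda/h=o(L).
\]
Below, $C$ is independent of $\delta$ and $L$, and $o(1)$ refers to $L\to\infty$ with $\delta$ fixed. For $0\le t\le t_*$ define
\[
\vp^a=(r^a,u^a,0)=\Big(\frac{h^2}{\theta_+}\Pi^\delta,\ hW^\delta,\ 0\Big)\Big(\frac{ht}\lambda,X\Big),\qquad X=\frac{(x-L+v_+t,\ y)}\lambda .
\]
On its support $x/L\to1$. Moreover,
\[
\|\vp^a\|\le Ch\lambda,\qquad\|\nabla\vp^a\|\le Ch,\qquad\|\nabla\vp^a\|_{L^\infty}\le Ch/\lambda .
\]
Since $L^{si/2}h\lambda^{1-i}=L^{\sigma(i-3)}$, we have $N_s(\vp^a(0))\to\|\nabla^3W^\delta(0)\|_{L^2(\R^2)}<\delta_0$. So for large $L$ the solution $\vp$ with data $\vp^a(0)$ satisfies \eqref{contra}.

\textbf{Step 2.} We show that $\vp$ is negligible near the boundary. Multiplying \eqref{K} by $e^{-x}g$ and using $|\nabla g|^2-gg_x+g^2\ge\frac34g^2$, we see that $K$ is bounded on $L^2(e^{-x}\dd x\dd y)$. Multiplying \eqref{pert} by $e^{-x}\vp$ then gives
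\[
\int e^{-x}|\vp(t)|^2\le Ce^{Ct}\int e^{-x}|\vp(0)|^2\le Ce^{Ct-3L/4}.
\]
Since $t_*=o(L)$, interpolation with the $H^3$ bound yields
\begin{equation}\label{near}
\|\vp(t)\|_{W^{1,\infty}(x<L/2)}\le e^{-cL},\qquad0\le t\le t_* .
\end{equation}

\textbf{Step 3.} We estimate $\psi=\vp-\vp^a$ on the maximal subinterval $[0,t_1]\subset[0,t_*]$ on which $\|\psi\|\le h\lambda$. There $\|\vp\|\le Ch\lambda$, and \eqref{contra} gives
\begin{equation}\label{far}
\|\nabla^3\vp\|_{L^2(x>L/2)}\le(L/2)^{-3s/2}\ve_*\le3\ve_*h\lambda^{-2}.
\end{equation}
On a half plane, $\|\nabla f\|_{L^\infty}\le C\|f\|_{L^2}^{1/3}\|\nabla^3f\|_{L^2}^{2/3}$. Together with \eqref{near}, this gives $\|\nabla\vp\|_{L^\infty}\le Ch/\lambda$. Next,
\[
\|Qf\|_{L^\infty}\le C(\|\nabla f\|_{L^\infty}+\|f\|_{L^\infty(\Gamma)}).
\]
To see this, let $g_0$ be the convolution of the even extension of $f$ with the kernel of $(1-\Delta)^{-1}$ on $\R^2$. That kernel is a probability density with finite first moment, so $|f-g_0|\le C\|\nabla f\|_{L^\infty}$. Since $\partial_xg_0=0$ on $\Gamma$, the maximum principle gives $|Kf-g_0|\le\|g_0\|_{L^\infty(\Gamma)}$.

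By \eqref{decay} and \eqref{near}, $|\bar U_x||\vp|\le CL^{-2}$. We conclude that
\begin{equation}\label{Jinf}
\|\cJ\vp\|_{L^\infty}\le Ch/\lambda,\qquad\|F_0\|\le CL^{-2}h\lambda=o(1)h^2 .
\end{equation}
Since $\dv u^a=0$ and the last component of $\vp^a$ vanishes, \eqref{sym} shows that
\[
\cL\vp^a=\big(4pB\,D_tr^a,\ 4\rho B(D_tu^a+\theta\nabla r^a),\ 0\big)+P\vp^a .
\]
On the support of $\vp^a$ we have $u=-v_+e_1+u^a+O(|\psi|+1/L)$ and $\theta=\theta_++O(|\psi|+1/L)$. Hence
\[
\|\cL\vp^a\|\le C\frac h\lambda\|\psi\|+C\Big(\delta h^2+h^3+\frac hL+\frac{h\lambda}{L^2}\Big)\le C\frac h\lambda\|\psi\|+C(\delta+o(1))h^2 .
\]
Apply Lemma \ref{L2} to $\cL\psi=F_0-\cL\vp^a$. With \eqref{Jinf} we get
\[
\ddt\int S\psi\cdot\psi\le C\frac h\lambda\|\psi\|^2+C(\delta+o(1))h^2\|\psi\|,\qquad\psi(0)=0 .
\]
Since $t_1\le T\lambda/h$, Gronwall's inequality gives
\begin{equation}\label{err}
\|\psi(t)\|\le C(\delta+o(1))h\lambda .
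\end{equation}
For small $\delta$ and large $L$ the right side is less than $h\lambda/2$. So $t_1=t_*$.

\textbf{Step 4.} Regard $h^{-1}(u+\bar ve_1)(t_*)$ as a function of $X$ on the image of $\{x>L/2\}$. These half planes exhaust $\R^2$ as $L\to\infty$. By \eqref{err}, this function is within $C(\delta+o(1))$ of $W(T)$ in $L^2$. By \eqref{far}, its third derivatives have $L^2$ norm at most $3\ve_*$. Let $L\to\infty$ and then $\delta\to0$. Weak lower semicontinuity gives $\|\nabla^3W(T)\|_{L^2(\R^2)}\le3\ve_*<1$, which contradicts Lemma \ref{Euler}.
\end{proof}

\end{document}
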